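\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\mh}{\mathcal{H}}

\begin{document}
\title[The uncomputable constant in large deviations]{The uncomputable constant in large deviations for subgraph counts at bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random regular graph, upper tail, large deviations, subgraph count, undecidability}

\begin{abstract}
This paper shows that the upper tail problem for subgraph counts has no effective solution in random regular graphs of fixed degree. If $H$ is connected and has more edges than vertices, the probability of $k$ copies of $H$ is $n^{-(\rho(H)+o(1))k}$ for slowly growing $k$, but no algorithm can approximate $\rho(H)$ within any constant factor, even for cubic graphs. The obstruction persists up to linear $k$. It also holds in sparse Erd\H{o}s-R\'enyi graphs once the vertices of high degree are discarded.
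\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a fixed graph, and consider the number of copies of $H$ in a random graph on $n$ vertices. The upper tail problem asks for the logarithm of the probability that this number is unusually large. For the Erd\H{o}s-R\'enyi graph $G(n,p)$, Kim and Vu \cite{kimvu} and Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found the answer up to a factor of $\log(1/p)$. Chatterjee \cite{chatterjee} and DeMarco and Kahn \cite{DK} removed this factor for triangles.

Attention then turned to the constant in the exponent. For fixed $p$ it was expressed as a variational problem by Chatterjee and Varadhan \cite{CV}. For $p\to0$ it is now known in great generality; see \cite{CD, LZ, HMS, CHMS}. There are parallel results for random regular graphs of growing degree \cite{BD, gunby, BK}. All this suggests that every subgraph count should have a tail exponent that can be worked out, at least in principle.

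Much less is known when the degree is fixed. Collet and Eckmann \cite{CE} showed that a linear number of triangles has probability $e^{-\Theta(n\log n)}$. Van der Hoorn, Lippner and Mossel \cite{HLM} found the constant, for triangles and for larger cliques. We show that their result has no effective extension to general $H$, not even one that is correct only up to a universal factor.

Fix an integer $d\ge3$. Throughout, $G$ is one of the following:
\begin{itemize}
\item a uniformly random $d$-regular graph on $n$ vertices, with $dn$ even;
\item the graph $G(n,\mu/n)$, where $\mu>0$ is fixed.
\end{itemize}
As in \cite{chatterjee}, we single out the vertices whose degree is not too large. A vertex is `good' if its degree is at most $d$, and $X_H$ is the number of copies of $H$ in $G$ whose vertices are all good. In the first model this is the ordinary subgraph count.

Call $H$ `admissible' if it is connected, has maximum degree at most $d$, and has more edges than vertices. Write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$, and $N(H,F)$ for the number of copies of $H$ in $F$. Define
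\begin{equation}\label{rho}
\rho(H):=\inf_F\frac{e(F)-v(F)}{N(H,F)},
\end{equation}
where $F$ ranges over the graphs of maximum degree at most $d$ that are nonempty unions of copies of $H$. The first theorem is elementary, and serves to identify the constant in question.

\begin{thm}\label{exponent}
Let $H$ be admissible.
\begin{enumerate}[$(a)$]
\item There is $c>0$ such that for all large $n$ we have $\pp(X_H\ge k)\le n^{-ck}$ for all $k\ge1$, and $\pp(X_H\ge k)\ge n^{-k/c}$ for $1\le k\le cn$.
\item We have $\rho(H)>0$. If $k\to\infty$ and $k=n^{o(1)}$, then
\[
\pp(X_H\ge k)=n^{-(\rho(H)+o(1))k}.
\]
\end{enumerate}
\end{thm}

The main result says that this exponent encodes the halting problem, with an arbitrarily large gap and at all scales simultaneously.

\begin{thm}\label{theorem}
There is an algorithm that takes a Turing machine $M$ and an integer $K\ge1$, and returns a positive integer $a$ and a finite list $\mh$ of admissible graphs with the following properties.
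\begin{enumerate}[$(a)$]
\item If $M$ halts, there are $H\in\mh$ and $k_0$ such that for all large $n$,
\[
\pp(X_H\ge k)\ge n^{-ak}\qquad\text{whenever } k_0\le k\le n/a.
\]
\item If $M$ does not halt, then for every $H\in\mh$ and all large $n$,
\[
\pp(X_H\ge k)\le n^{-Kak}\qquad\text{whenever } k\ge1.
\]
\end{enumerate}
\end{thm}

Let a `tail exponent' of $H$ be any limit of
\[
\frac{-\log\pp(X_H\ge k)}{k\log n}
\]
along a sequence of pairs $(n,k)$ with $k\to\infty$ and $k/n\to0$. Thus $\rho(H)$ is a tail exponent. So are the limit points obtained by taking $k=\lceil\delta n\rceil$ and letting first $n\to\infty$ and then $\delta\to0$. Let us also define
\[
m(H):=\sup\{N(H,F)/v(F): F \text{ is $d$-regular}\}.
\]

\begin{cor}\label{corollary}
Fix an integer $K\ge1$.
\begin{enumerate}[$(a)$]
\item No algorithm, given an admissible $H$, outputs a rational number within a factor $K$ of a tail exponent of $H$.
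\item Suppose that an algorithm lists pairs $(H,y)$ with $y$ rational and $y\le\rho(H)$. Then there is an admissible $H$ for which every listed $y$ is smaller than $\rho(H)/K$.
\item No algorithm, given an admissible $H$, outputs a rational number within a factor $K$ of $m(H)$.
\end{enumerate}
\end{cor}

Part $(b)$ applies to the bounds obtained from any concentration inequality with computable parameters. It also applies to all the bounds provable in any one sound, effectively axiomatized theory. For some $H$, all such bounds miss the true exponent by more than a factor $K$. Part $(c)$ shows that the problem of maximizing subgraph counts in regular graphs, studied by Lippner and Ortiz San Miguel \cite{LO}, has no algorithmic solution.

The source of undecidability is the theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and of Bowen, Chapman and Vidick \cite{BCV} that refuted the Aldous-Lyons conjecture. It builds on \cite{MIP}, and we use it as a black box (Theorem \ref{AL}). Lyons, Terlov and Vidny\'anszky \cite{LTV} used the same theorem to show that the regularity lemma for bounded degree graphs is ineffective. An earlier undecidability result for local statistics is due to Cs\'oka \cite{csoka}.

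Those results concern general local rules, which may accept any one of many neighborhoods and reject the rest. A single subgraph count is monotone and cannot express such alternatives. Moreover, the gap in \cite{BCLV, BCV} is tiny. The proof deals with this in three steps. A ball-growing argument, of a standard kind, makes the gap arbitrarily large. The alternatives are then removed by guessing how often each neighborhood occurs and joining that many neighborhoods into a single pattern. Finally, the labels are replaced by rigid subgraphs. Such replacements are also standard; the point here is that the loss they cause does not grow with the gap.

The results have some limits. They say nothing about $G(n,p)$ when $np\to\infty$. They do not show that a limiting exponent exists when $k$ is a power of $n$ or is linear in $n$. And it is the function $H\mapsto\rho(H)$ that is shown to be uncomputable; we do not produce one graph for which $\rho(H)$ is an uncomputable number.

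\section{Notation and terminology}
Graphs are finite and simple. A copy of $H$ is a subgraph isomorphic to $H$, and an embedding is an injective homomorphism. A graph is `$d$-bounded' if its maximum degree is at most $d$. Let $G^\circ$ be the subgraph of $G$ induced by the good vertices, so that $G^\circ$ is $d$-bounded and $X_H=N(H,G^\circ)$. The letter $C$ stands for constants that depend only on $d$ and $\mu$.

Let $S$ be a finite set of labels. An `$S$-network' is a finite set $X$ of points, together with a partial injective map $x\mapsto xs$ from $X$ to itself for each $s\in S$. We picture an arrow labeled $s$ from $x$ to $xs$, write $xs^{-1}$ for the inverse map, and measure distances without regard to direction. A point $x$ is `full' if $xs$ and $xs^{-1}$ are defined for all $s\in S$. The network is `complete' if all its points are full. Every network can be completed by adding arrows, since a partial injection of a finite set extends to a permutation.

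A copy of a network $P$ in $X$ is a set of points and arrows of $X$ that forms a network isomorphic to $P$. The number of copies is $N(P,X)$.

An `$R$-ball' is an $S$-network with a root, such that
\begin{itemize}
\item all points are within distance $R$ of the root;
\item all points at distance less than $R$ from the root are full;
\item every arrow has an end at distance less than $R$ from the root.
\end{itemize}
Up to isomorphism there are finitely many $R$-balls, and they can be listed by an algorithm. A full point cannot carry any further arrows. So induction on the distance from the root gives the following fact.
\begin{enumerate}
\item[$(*)$] In any $S$-network, a point $x$ is the root of at most one copy of an $R$-ball. This copy consists of all arrows with an end at distance less than $R$ from $x$, together with their ends. In a complete network it always exists.
\end{enumerate}

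\section{Planting estimates}
The next lemma is all that we need to know about the law of $G$.

\begin{lmm}\label{plant}
Let $n$ be large, and let $F$ be a $d$-bounded graph without isolated vertices whose vertex set is a given subset of that of $G$. Then
\[
\pp(F\subseteq G^\circ)\le(C/n)^{e(F)}.
\]
If $v(F)\le n/2$, then also $\pp(F\subseteq G^\circ)\ge(Cn)^{-e(F)}$.
\end{lmm}
\begin{proof}
Let $f=e(F)\ge1$. For $G(n,\mu/n)$ the upper bound is immediate. For the lower bound, ask that the edges of $F$ be the only edges at $V(F)$. This has probability at least $(\mu/n)^f(1-\mu/n)^{2fn}$.

The random regular graph is obtained from a uniform pairing of $dn$ half-edges by conditioning on simplicity, an event of probability at least $1/C$ \cite{bollobas}. Hence
\[
\pp(F\subseteq G)\le\frac{Cd^{2f}}{(dn-1)(dn-3)\cdots(dn-2f+1)}.
\]
The factors in the denominator are the $f$ largest factors of $(dn-1)!!$. Their geometric mean is therefore at least $((dn-1)!!)^{2/dn}\ge dn/3$. This gives the upper bound.

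For the lower bound we use the following consequence of the enumeration theorems in \cite{BC, mckay}. Suppose that $d_1,\dots,d_n\in\{0,\dots,d\}$ have an even sum $2m\ge dn/2$. Then for large $n$, the number of graphs with these degrees and no edge in common with a given $d$-bounded graph is within a factor $C$ of $(2m-1)!!/\prod_i d_i!$. Apply this with $d_i=d-\deg_F(i)$, and again with $d_i=d$ and no forbidden edges. We get
\[
\pp(F\subseteq G)\ge\frac{(dn-2f-1)!!}{C\,(dn-1)!!}\ge\frac{1}{C(dn)^f}.\qedhere
\]
\end{proof}

\begin{lmm}\label{disjoint}
Let $F$ be admissible. For all large $n$ and all $t\ge1$, the probability that $G^\circ$ contains $t$ vertex-disjoint copies of $F$ is at most $n^{-t/2}$.
\end{lmm}
\begin{proof}
By Lemma \ref{plant}, it is at most $n^{tv(F)}(C/n)^{te(F)}\le(C^{e(F)}/n)^t$.
\end{proof}

\section{Tail bounds for an admissible graph}
In this section we prove Theorem \ref{exponent}. We shall use the fact that a connected graph containing an admissible graph has more edges than vertices. Indeed, each further vertex can be attached by a further edge.

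\begin{proof}[Proof of Theorem \ref{exponent}]
In a $d$-bounded graph, a copy of $H$ meets at most $D$ copies of $H$, where $D$ depends only on $H$ and $d$. So $X_H\ge k$ implies that there are at least $k/D$ disjoint copies. The upper bound in $(a)$ now follows from Lemma \ref{disjoint}. The lower bound follows from Lemma \ref{plant}, applied to $k$ disjoint copies of $H$ in fixed positions.

For $(b)$, suppose that $X_H\ge k$, and let $F$ be the union of $k$ copies of $H$ in $G^\circ$. Then $e(F)-v(F)\ge\rho(H)k$, and $F$ has at most $w:=kv(H)$ vertices. There are at most $(w+1)^{dw}$ possibilities for $F$ up to isomorphism. Thus Lemma \ref{plant} gives
\[
\pp(X_H\ge k)\le(w+1)^{dw}C^{dw}n^{-\rho(H)k}=n^{-(\rho(H)+o(1))k}.
\]

Conversely, the infimum in \eqref{rho} may be restricted to connected graphs, since the ratio for $F$ is at least the smallest of the ratios for its components. Fix a connected $F$ allowed in \eqref{rho}, and note that it is admissible. Let $t=\lceil k/N(H,F)\rceil$. Let $Y$ be the number of ordered $t$-tuples of vertex-disjoint copies of $F$ in $G^\circ$. By Lemma \ref{plant},
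\[
\ee(Y)\ge A^{-t}n^{-t(e(F)-v(F))},
\]
where $A$ does not depend on $n$ or $k$. Enlarging $A$, we also have $X_F\le An$ always. Since $Y\le X_F^t$, part $(a)$ applied to $F$ shows that for some $c>0$ and any integer $B\ge1$,
\[
\ee(Y1_{\{X_F\ge Bt\}})\le(An)^tn^{-cBt}.
\]
If $B$ is a large enough constant, this is at most $\ee(Y)/2$ for large $n$. Therefore
\[
\pp(X_H\ge k)\ge\pp(Y\ge1)\ge\frac{\ee(Y)}{2(Bt)^t}=n^{-t(e(F)-v(F)+o(1))}.
\]
Here $t/k\to1/N(H,F)$ and $F$ is arbitrary, so the lower bound in $(b)$ follows. Comparing it with $(a)$ shows that $\rho(H)>0$.
\end{proof}

\section{Local rules and clean points}
This section states the undecidability theorem that we use, and amplifies its gap.

A `rule' consists of a finite set $S$, an integer $r\ge1$, and a family of sets of words of length at most $r$ in the letters $S\cup S^{-1}$. A point $x$ of a complete $S$-network `passes' if the set of such words $w$ with $xw=x$ belongs to the family. Otherwise $x$ `fails'.

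\begin{thm}[\cite{BCLV, BCV}]\label{AL}
There is an algorithm that converts a Turing machine $M$ into a rule and a rational number $\lambda\in(0,1)$ with the following properties.
\begin{enumerate}[$(a)$]
\item If $M$ halts, then for every $\ep>0$ there is a nonempty complete $S$-network in which at most a fraction $\ep$ of the points fail.
\item If $M$ does not halt, then in every nonempty complete $S$-network at least a fraction $\lambda$ of the points fail.
\end{enumerate}
\end{thm}

The cited papers use the language of subgroup tests. Such a test is a finite weighted list of challenges, each of which asks which of finitely many words fix a given point. Its sofic value is the supremum, over finite actions of the free group, of the probability that a uniform point passes a random challenge. Composing \cite[Theorem 1.1]{BCV} with the reduction from tailored games to subgroup tests in \cite{BCLV} gives a test and a number $\lambda>0$, both computable from $M$. The sofic value is $1$ if $M$ halts, and at most $1-\lambda$ otherwise. To obtain Theorem \ref{AL}, let a point pass when it passes every challenge of positive weight.

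Fix $M$, its rule and $\lambda$. Take an integer $m\ge1$ and put $R=(m+1)r$. In an $R$-ball, every word of length at most $r$ can be followed from every point within distance $mr$ of the root. Hence it makes sense to ask whether these points pass. Call the ball `clean' if they all do. Call a point of a network `clean' if it is the root of a copy of a clean ball.

\begin{prop}\label{clean}
If $M$ halts, there is a nonempty complete $S$-network in which at least half of the points are clean. If $M$ does not halt, every $S$-network $X$ has at most $(1-\lambda)^m|X|$ clean points.
\end{prop}
\begin{proof}
In a complete network, let $A_j$ be the set of points $x$ such that every point within distance $jr$ of $x$ passes. By $(*)$, the set of clean points is $A_m$. A failing point is within distance $mr$ of at most $(2|S|+1)^{mr}$ points. So the first claim follows from Theorem \ref{AL}$(a)$ with $\ep$ small.

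Suppose that $M$ does not halt. Adding arrows preserves clean points, so we may assume that $X$ is complete. Keep only the points of $A_j$ and the arrows between them, and complete the resulting network on the set $A_j$.

If $x\in A_{j+1}$, then all points within distance $r$ of $x$ in $X$ lie in $A_j$. Thus every word of length at most $r$ leads from $x$ to the same point as before, and $x$ still passes. The failing points of the new network therefore lie in $A_j\setminus A_{j+1}$. By Theorem \ref{AL}$(b)$,
\[
|A_{j+1}|\le(1-\lambda)|A_j|.
\]
Iterating this gives $|A_m|\le(1-\lambda)^m|X|$.
\end{proof}

\section{Necklaces}
Our next aim is to replace the property of being clean, which allows many different balls, by the presence of one pattern.

Let $L$ be the number of clean balls up to isomorphism, and assume that $L\ge1$. Add a new label $\sigma$, and put $S'=S\cup\{\sigma\}$. Balls in an $S'$-network are always formed using only the labels in $S$.

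Take any sequence $(P_j)_{j\in\zz_L}$ of clean balls, with repetitions allowed. Form their disjoint union, and add an arrow labeled $\sigma$ from the root of $P_j$ to the root of $P_{j+1}$ for each $j\in\zz_L$. We call the resulting connected $S'$-network a `necklace'. The $L^L$ sequences can be listed by an algorithm.

\begin{prop}\label{necklace}
\begin{enumerate}[$(a)$]
\item If $M$ halts, there are a necklace $P$ and a nonempty $S'$-network $X$ with $N(P,X)\ge|X|/(4L)$.
\item If $M$ does not halt, then $N(P,X)\le(1-\lambda)^m|X|/L$ for every necklace $P$ and every $S'$-network $X$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with $(b)$. The arrows labeled $\sigma$ in a copy of $P$ form a directed cycle through $L$ clean points. Distinct cycles of this kind are disjoint, because $\sigma$ is a partial injection. By $(*)$, the cycle determines the copy. Hence $L\,N(P,X)$ is at most the number of clean points, and Proposition \ref{clean} applies.

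For $(a)$, let $Y$ be the disjoint union of $4L$ copies of the network given by Proposition \ref{clean}. Then $|Y|=4Lq$ for an integer $q\ge1$, and at least $2Lq$ points of $Y$ are clean. Let $y_i$ be the number of points whose ball is the $i$th clean ball. Then
\[
\sum_{i=1}^L\lfloor y_i/q\rfloor\ge2L-L=L.
\]
So there are disjoint sets $U_j=\{u_{j,1},\dots,u_{j,q}\}\subseteq Y$, for $j\in\zz_L$, such that all points of $U_j$ have the same clean ball $P_j$. Let $P$ be the necklace formed from this sequence.

Let $X=Y\times\zz_L$, with the labels in $S$ acting on the first coordinate. Define
\[
(u_{j,i},\,t)\,\sigma:=(u_{j+1,i},\,t+1).
\]
This is a partial injection, since the sets $U_j$ are disjoint. Its arrows form $Lq$ cycles of length $L$, namely $(u_{j,i},t+j)_{j\in\zz_L}$ for $1\le i\le q$ and $t\in\zz_L$. The points of one cycle lie in different copies of $Y$, so their balls are disjoint. Thus each cycle gives a copy of $P$, and $N(P,X)\ge Lq=|X|/(4L)$.
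\end{proof}

\section{From networks to graphs}
We now remove the labels. The copies of the resulting graph must be controlled in every $d$-bounded graph, and not only in graphs that come from networks.

A `bead' is a copy of $K_{d+1}$ with one edge deleted. The two vertices of degree $d-1$ are its `ends', and the others are its `inner' vertices. Since $d\ge3$, a bead is admissible.

\begin{lmm}\label{beads}
In a $d$-bounded graph, two beads with a common vertex have the same vertex set.
\end{lmm}
\begin{proof}
Let $B$ and $B'$ share a vertex $v$. Each bead gives $v$ at least $d-1$ neighbors, and $2(d-1)>d$. So some edge at $v$ belongs to both beads. One endpoint $z$ of this edge is an inner vertex of $B$, and therefore all neighbors of $z$ lie in $B$. As $z$ has at least $d-1$ neighbors in $B'$, the beads share at least $d$ vertices.

Suppose that $B'$ has a vertex $y$ outside $B$. Its neighbors in $B'$ lie in $B$, and they must be ends of $B$, because the inner vertices already have degree $d$. It follows that $d=3$, that $y$ is an end of $B'$, and that the two ends of $B$ are the inner vertices of $B'$. Each end of $B$ is then adjacent to the other end, to $y$, and to two inner vertices of $B$. This is impossible when $d=3$.
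\end{proof}

Call a bead `proper' if its vertices do not span $K_{d+1}$. A copy of $K_{d+1}$ in a $d$-bounded graph is a whole component, so any bead with an edge leaving its vertex set is proper. By Lemma \ref{beads}, a proper bead is disjoint from all other beads. It has at most one outgoing edge at each end, and no other outgoing edges.

Consider an edge at a vertex that lies in no bead. Follow the edge. If it enters a bead, cross to the other end and leave by the outgoing edge there. Continue until there is no outgoing edge, or until a vertex in no bead is reached. There are no choices in this walk. The number of beads crossed will be called the `length' of the initial edge.

A `string' of $i$ beads consists of $i$ disjoint beads in a row, consecutive beads being joined by an edge between ends, with each end used at most once. Choose a connected $(d-1)$-regular graph $Q$ with at least $2|S'|$ vertices. Choose distinct vertices $s^+,s^-$ of $Q$ for all $s\in S'$, and number the edges of $Q$ as $1,\dots,\ell$. Build a graph $\Gamma$ from $Q$ as follows.
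\begin{itemize}
\item Replace the $i$th edge by a string of $i$ beads, joining its two unused ends to the endpoints of that edge.
\item Join each vertex of $Q$ to one unused end of a new string of $\ell+1$ beads. This string is the `tail' at that vertex, and its remaining unused end is `free'.
\end{itemize}
The vertices of $Q$ are the `joints' of $\Gamma$. They have degree $d$. Note that $\Gamma$ depends only on $d$ and $S$, and not on $m$.

\begin{lmm}\label{rigid}
Let $\varphi$ and $\psi$ be embeddings of $\Gamma$ in a $d$-bounded graph, and suppose that $\varphi(u)=\psi(v)$ for some joints $u$ and $v$. Then $u=v$, the two embeddings agree on all joints and all free ends, and they map each bead of $\Gamma$ onto the same bead. In particular they have the same image.
\end{lmm}
\begin{proof}
First, the image of a joint lies in no bead. Indeed, it has $d$ neighbors in beads that do not contain it. By Lemma \ref{beads}, a bead containing it would give it $d-1$ further neighbors.

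Hence the lengths of the $d$ edges at $\varphi(u)$ are defined. One of them exceeds $\ell$. The others are distinct, and are the numbers of the $d-1$ edges of $Q$ at $u$. Since $d-1\ge2$, these numbers determine $u$. Thus $u=v$.

The edges at $\varphi(u)$ have different lengths, so $\varphi$ and $\psi$ agree on each edge at $u$. The walks along these edges are forced. Therefore the embeddings map the strings at $u$, including the tail, onto the same sequences of beads, and they agree on the free end of the tail and on the neighbors of $u$ in $Q$. Since $Q$ is connected, the lemma follows.
\end{proof}

Given an $S'$-network $X$, construct a graph $\Gamma[X]$ as follows. Take a copy $\Gamma_x$ of $\Gamma$ for each $x\in X$. For each arrow from $x$ to $xs$, join the free end of the tail at $s^+$ in $\Gamma_x$ to the free end of the tail at $s^-$ in $\Gamma_{xs}$. Each free end is used at most once. So $\Gamma[X]$ is $d$-bounded and has minimum degree at least $2$, and
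\begin{equation}\label{size}
v(\Gamma[X])\le e(\Gamma[X])\le\gamma|X|,\qquad\text{where }\gamma:=e(\Gamma)+|S'|.
\end{equation}
If $P$ is a necklace, then $\Gamma[P]$ is connected and contains a bead, and so it is admissible.

\begin{prop}\label{encode}
Let $P$ be a necklace.
\begin{enumerate}[$(a)$]
\item For every $S'$-network $X$, we have $N(\Gamma[P],\Gamma[X])\ge N(P,X)$.
\item For every $d$-bounded graph $F$ there is an $S'$-network $X$ such that $F$ contains $|X|$ vertex-disjoint beads and $N(\Gamma[P],F)\le N(P,X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Distinct copies of $P$ in $X$ give distinct copies of $\Gamma[P]$ in $\Gamma[X]$. This proves $(a)$.

For $(b)$, let $X$ be the set of embeddings of $\Gamma$ in $F$, with two embeddings identified when they agree on the joints. By Lemma \ref{rigid}, each element of $X$ has a well defined image, with well defined strings and free ends, and distinct elements have no joint in common.

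In each element of $X$, consider the bead that replaces edge number $1$ of $Q$. Its two outgoing edges lead to joints of that element. So distinct elements give distinct proper beads, and $F$ contains $|X|$ disjoint beads.

For $x,y\in X$ and $s\in S'$, declare that $xs=y$ if an edge of $F$ leaves the bead at the free end of the $s^+$ tail of $x$ and arrives at the free end of the $s^-$ tail of $y$. A free end has at most one outgoing edge. Moreover, a free end determines the element to which it belongs, since walking back from it through $\ell+1$ beads leads to a joint of that element. Hence $s$ is a partial injection, and $X$ is an $S'$-network.

An embedding of $\Gamma[P]$ in $F$ restricts to an embedding of $\Gamma_p$ for each point $p$ of $P$. These restrictions have disjoint images, so they give distinct elements of $X$. The edges between the tails show that every arrow of $P$ is present among these elements. We thus obtain a copy of $P$ in $X$. The copy of $\Gamma[P]$ can be recovered from it, as the union of the images of its points and the edges corresponding to its arrows. Choosing one embedding for each copy of $\Gamma[P]$ therefore gives an injection into the set of copies of $P$ in $X$.
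\end{proof}

\section{Proof of Theorem \ref{theorem}}
We first collect the last three sections into one deterministic statement.

\begin{prop}\label{gap}
There is an algorithm that takes a Turing machine $M$ and an integer $J\ge1$, and returns a positive integer $b$ and a finite list $\mh$ of admissible graphs with the following properties.
\begin{enumerate}[$(a)$]
\item If $M$ halts, there are $H\in\mh$ and a nonempty $d$-bounded graph $F$ without isolated vertices such that $v(F)\le e(F)\le b\,N(H,F)$.
\item If $M$ does not halt, then for every $H\in\mh$, every $d$-bounded graph $F$ contains $Jb\,N(H,F)$ vertex-disjoint beads.
\end{enumerate}
\end{prop}
\begin{proof}
Compute the rule and the number $\lambda$ of Theorem \ref{AL}, and then $\Gamma$ and $\gamma$. Since $\gamma$ does not depend on $m$, we may now choose $m$ with
\[
(1-\lambda)^{-m}\ge4\gamma J.
\]
List the clean balls. If there are none, then $M$ does not halt by Proposition \ref{clean}, and we return $b=1$ and the empty list. Otherwise return
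\[
b:=4L\gamma,\qquad\mh:=\{\Gamma[P]:P\text{ is a necklace}\}.
\]

If $M$ halts, take $P$ and $X$ from Proposition \ref{necklace}$(a)$. Let $H=\Gamma[P]$ and $F=\Gamma[X]$. By \eqref{size} and Proposition \ref{encode}$(a)$,
\[
v(F)\le e(F)\le\gamma|X|\le4L\gamma\,N(P,X)\le b\,N(H,F).
\]

If $M$ does not halt, let $H=\Gamma[P]\in\mh$ and let $F$ be $d$-bounded. Take $X$ from Proposition \ref{encode}$(b)$. Then $F$ contains $|X|$ disjoint beads, and by Proposition \ref{necklace}$(b)$,
\[
|X|\ge L(1-\lambda)^{-m}N(P,X)\ge Jb\,N(H,F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Apply Proposition \ref{gap} with $J=8K$, and put $a=4b$.

Suppose that $M$ halts. Take $H$ and $F$ as in Proposition \ref{gap}$(a)$, and let $k_0=N(H,F)$. If $k_0\le k\le n/a$, the disjoint union of $\lceil k/k_0\rceil$ copies of $F$ contains at least $k$ copies of $H$. It has at most $2bk$ edges and at most $2bk\le n/2$ vertices. By Lemma \ref{plant}, for large $n$,
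\[
\pp(X_H\ge k)\ge(Cn)^{-2bk}\ge n^{-ak}.
\]

Suppose that $M$ does not halt, and let $H\in\mh$. If $X_H\ge k$, then $G^\circ$ contains $8Kbk$ disjoint beads. By Lemma \ref{disjoint}, for large $n$,
\[
\pp(X_H\ge k)\le n^{-4Kbk}=n^{-Kak}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
For $(a)$, apply Theorem \ref{theorem} with $K^2+1$ in place of $K$. If $M$ halts, all tail exponents of some $H\in\mh$ are at most $a$. If not, all tail exponents of every $H\in\mh$ exceed $K^2a$. Thus $M$ halts if and only if the supposed algorithm outputs a number at most $Ka$ for some $H\in\mh$. This would decide the halting problem.

For $(b)$, suppose that for every admissible $H$ some listed $y$ is at least $\rho(H)/K$. Given $H$, go through this list and through the graphs $F$ in \eqref{rho}, until a pair $(H,y)$ and a graph $F$ are found with
\[
\frac{e(F)-v(F)}{N(H,F)}\le2Ky.
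\]
The search ends because $\rho(H)>0$, and it gives $y\le\rho(H)\le2Ky$. This contradicts $(a)$ with $2K$ in place of $K$.

For $(c)$, note that any $d$-bounded graph $F$ can be made $d$-regular without lowering the number of copies of $H$ per vertex. To do so, take $2d$ copies of $F$, and place a $(d-\deg v)$-regular graph on the $2d$ copies of each vertex $v$. Now apply Proposition \ref{gap} with $J=K^2+1$. If $M$ halts, then $m(H)\ge1/b$ for some $H\in\mh$. If not, then $m(H)\le1/(Jb)$ for all $H\in\mh$, since a graph has at least as many vertices as disjoint beads. An approximation within a factor $K$ would again decide whether $M$ halts.
\end{proof}

\end{document}
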